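\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\tilde{\mathcal H}}
\newcommand{\bH}{\bar{\mathcal H}}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\sU}{\mathsf U}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\bz}{\mathbf z}
\newcommand{\bi}{\mathbf i}
\newcommand{\be}{\mathbf e}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}

\title[BK inequality with the optimal shift]{A BK inequality for the KPZ line ensemble\\ with the optimal logarithmic shift}
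\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganguly, Hegde, and Zhang proved a van den Berg--Kesten (BK) inequality for the KPZ line ensemble. It compares the second curve, on one side of an interval where the first curve is conditioned, with an unconditioned first curve, up to a logarithmic shift and a small error. They left open whether the shift is truly logarithmic, and predicted a version for higher-indexed curves. We settle both points and remove the restriction on the intervals. We couple the ensemble with a copy which is independent of its entire top $w$ curves and whose partial sums, after an explicit shift, dominate those of the remaining curves with high probability. When the first curve is conditioned to have height $L$ at a point, we show that a shift of $\log L+O(1)$ is sufficient and that it is also necessary.
\end{abstract}

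\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background on the BK inequality for line ensembles}
The BK inequality \cite{BK} bounds the probability that two increasing percolation events occur disjointly by the product of their probabilities. Ganguly and Hegde \cite{GH} found a counterpart for the parabolic Airy line ensemble $\mathcal P$. For every compact interval $I$ and increasing Borel set $\sA\subseteq\mathcal C(I,\R)$,
\begin{equation}\label{e.airy}
\P\bigl(\mathcal P_2|_I\in\sA\mid\mathcal P_1\bigr)\le\P\bigl(\mathcal P_1|_I\in\sA\bigr).
\end{equation}

At positive temperature, entropy obstructs such a statement. Ganguly, Hegde, and Zhang \cite[Theorem 1.3]{GHZ} nevertheless proved that the scaled KPZ line ensemble $\hat{\mathfrak h}_t$ satisfies
\begin{equation}\label{e.ghz}
\begin{split}
&\P\bigl(\hat{\mathfrak h}_{t,2}|_{[y,y+K]}-Ct^{-1/3}\log M\in\sA\mid\hat{\mathfrak h}_{t,1}(y)=L\bigr)\\
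&\hspace{4cm}\le\P\bigl(\hat{\mathfrak h}_{t,1}|_{[y,y+K]}\in\sA\bigr)+3(K+1)t^{2/3}e^{-cM^2}
\end{split}
\end{equation}
for large $L$ and $M>C(L+y^2)^{3/4}$. This is an input to the upper tail results of \cite{GH,GHZ2}. Their Theorem 1.4 allows conditioning on $[y-R,y]$, with the error divided by the probability that the first curve lies above the given data.

Three matters remain open in \cite{GHZ}. Unlike in \eqref{e.airy}, the event must lie on one side of the conditioning. It is not decided whether the shift has to be logarithmic; the proof there gives at least $6\log L$ in unscaled units. Finally, an inequality for higher-indexed curves is formulated in \cite[Section 5.3]{GHZ}, but not proved. We address all three. Among subsequent works, those of Dauvergne and Syed \cite{DS1,DS2} locate the high-indexed curves and represent the KPZ sheet through them. We know of no later improvement of \eqref{e.ghz}.

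\subsection{The KPZ line ensemble}
Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. Let $\mathcal Z_k(t,x)$ be the partition function of O'Connell and Warren \cite{OW} for $k$ non-intersecting standard Brownian bridges from $(0,0)$ to $(t,x)$ in space-time white noise. It is normalized so that $W_k(t,x):=\mathcal Z_k(t,x)/p_t(x)^k$ has mean one, and we put $W_0=1$. By \cite[Corollary 1.9]{Ni}, the KPZ line ensemble of \cite{CH} is
\begin{equation}\label{e.def}
\cH^t_k(x)=\bH^t_k(x)+\log\frac{W_k(t,x)}{W_{k-1}(t,x)},\qquad
\bH^t_k(x):=\log\bigl((k-1)!\,t^{1-k}p_t(x)\bigr).
\end{equation}
Its first curve is the narrow wedge solution of the KPZ equation, and $\cH^t-\bH^t$ is stationary in $x$. We often drop $t$, and we write
\[
\cH_{\le w}=(\cH_1,\dots,\cH_w),\qquad \cS_{w,k}=\cH_{w+1}+\dots+\cH_{w+k}.
\]
The curves in \eqref{e.ghz} are $\hat{\mathfrak h}_{t,j}(x)=t^{-1/3}(\cH_j^{2t}(2t^{2/3}x)+\log2+t/12)$.\footnote{We use the normalization in which the Gibbs property has Hamiltonian $e^x$, as in \cite{Ni,DS1} and \cite[Appendix A]{GHZ}. Dropping the constant $(k-1)!\,t^{1-k}$ from \eqref{e.def}, as in the definition displayed in the introduction of \cite{GHZ}, would move $\hat{\mathfrak h}_{t,2}$ by the deterministic amount $t^{-1/3}\log(2t)$.}

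\subsection{Main results}
Our basic result is a coupling.

\begin{theorem}\label{t.main}
Let $t>0$ and $w\in\N$. There is a coupling of two copies $\cH,\tH$ of $\cH^t$ such that $\tH$ is independent of $\cH_{\le w}$ and the differences
\[
\Delta_k:=\sum_{j=1}^k\bigl(\cH_{w+j}-\tH_j\bigr)
\]
satisfy the following. For every $k\in\N$, compact interval $I$, and $M\ge C(1+t^{-1})$,
\[
\P\Bigl(\sup_I\Delta_k>wk\log M\Bigr)\le C(1+|I|)e^{-c\sqrt M}.
\]
The constants $C,c>0$ depend only on $w$ and $k$.
\end{theorem}

The independence is from the top $w$ curves on all of $\R$. The resulting BK inequality therefore imposes no relation between the locations of the event and of the conditioning.

\begin{corollary}\label{c.bk}
For $w,N\in\N$ there are $C,c>0$ with the following property. Let $t>0$ and $M\ge C(1+t^{-1})$, let $I$ be a compact interval, and let $\sA\subseteq\mathcal C(I,\R)^N$ be increasing and Borel. For every $\sE\in\sigma(\cH_{\le w})$ of positive probability,
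\[
\P\Bigl(\bigl(\cS_{w,k}|_I-wk\log M\bigr)_{k=1}^N\in\sA\Bigm|\sE\Bigr)
\le\P\Bigl(\bigl(\cS_{0,k}|_I\bigr)_{k=1}^N\in\sA\Bigr)+\frac{C(1+|I|)e^{-c\sqrt M}}{\P(\sE)}.
\]
For any compact interval $I'$ and almost every value $\mathbf f$ of $\cH_{\le w}|_{I'}$, the bound also holds under the conditioning $\cH_{\le w}|_{I'}=\mathbf f$, with denominator $\P(\cH_{\le w}|_{I'}\ge\mathbf f)$.
\end{corollary}

Replace $M$ by $M^4$ and take $t\ge1$. Then $w=N=1$ gives \cite[Theorem 1.4]{GHZ} for arbitrary intervals, and general $w,N$ give the inequality predicted in \cite[Section 5.3]{GHZ}.

For an upper tail conditioning, absorbing the denominator would require $M$ of order $L^3$. The next theorem does better. Set
\[
\sE_{y_0,L}=\bigl\{\cH_1(y_0)+y_0^2/(2t)+t/24\ge L\bigr\}.
\]

\begin{theorem}\label{t.tail}
There are absolute constants $C,c>0$ such that the following holds for all $t>0$, $y_0\in\R$, $L\ge0$, compact intervals $I$, and $M\ge C(1+(1+L)/t)$. In the coupling of Theorem~\ref{t.main} with $w=1$,
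\begin{equation}\label{e.tail}
\P\Bigl(\sup_I\,(\cH_2-\tH_1)>\log M\Bigm|\sE_{y_0,L}\Bigr)\le C(1+|I|)e^{-c\sqrt M}.
\end{equation}
Consequently, for every increasing Borel set $\sA\subseteq\mathcal C(I,\R)$,
\begin{equation}\label{e.tailbk}
\P\bigl(\cH_2|_I-\log M\in\sA\mid\sE_{y_0,L}\bigr)\le\P\bigl(\cH_1|_I\in\sA\bigr)+C(1+|I|)e^{-c\sqrt M}.
\end{equation}
Inequality \eqref{e.tailbk} remains true with ``$=L$'' in place of ``$\ge L$'' in the conditioning.
\end{theorem}

In the variables of \eqref{e.ghz}, with $t\ge1$, the shift is $t^{-1/3}\log M$ and the requirement is $M\ge C(1+(L+y^2)t^{-2/3})$. Replacing $M$ by $M^4$ recovers \eqref{e.ghz}, now also for intervals with $y$ in their interior. For fixed $t$ we may take the shift in \eqref{e.tailbk} to be $\log L+O(1)$. This cannot be lowered.

\begin{theorem}\label{t.sharp}
Fix $t>0$.
\begin{enumerate}
\item As $L\to\infty$, we have $\E[e^{\cH_2(0)}\mid\cH_1(0)=L]=(1+o(1))\,\dfrac{2L}{t}\,\E[e^{\cH_1(0)}]$.
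\item For some $L_0$, the laws of $\cH_2(0)-\log L$ given $\cH_1(0)=L$, for $L\ge L_0$, form a tight family.
\item There is $C_t$ such that, if $L\ge L_0$ and $s\in\R$ satisfy
\[
\P\bigl(\cH_2(0)-s\ge u\mid\cH_1(0)=L\bigr)\le\P\bigl(\cH_1(0)\ge u\bigr)+\tfrac12\quad\text{for all }u\in\R,
\]
then $s\ge\log L-C_t$.
\end{enumerate}
Parts (2) and (3) also hold under the conditioning $\cH_1(0)\ge L$.
\end{theorem}

\begin{remark}
By Theorem~\ref{t.sharp}, the analog of \eqref{e.airy} fails for $\cH^t$ with any constant shift. We do not claim that the exponent in $e^{-c\sqrt M}$ is optimal, nor that the coefficient $wk$ is optimal in general.
\end{remark}

\subsection{Ideas of proofs}
We start from the central observation of \cite{GHZ}. In the log-gamma polymer, conditioning on the top curve turns the lower curves into the line ensemble of a smaller environment, reweighted by a decreasing function. As explained in \cite[Remark 2.2]{GHZ}, the resulting domination becomes vacuous in the limit, because the two ensembles need different centerings. The remedy there is to separate the endpoints of the paths in space, and this is what forces the one-sided geometry.

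We instead use the domination only after a small time $\delta$. We identify the smaller environment explicitly and couple it, row by row, below an i.i.d.\ one. The discrepancy between the two systems at time $t$ is then at most an average of their discrepancy at time $\delta$. At time $\delta$ the noise is weak and both ensembles are close to $\bH^\delta$. The shift is thus read off from
\begin{equation}\label{e.gap}
d_a:=\bH^\delta_{w+a}-\bH^\delta_a=w\log\frac1\delta+\log\frac{(w+a-1)!}{(a-1)!}.
\end{equation}
Theorem~\ref{t.tail} holds because an upper tail conditioning is barely felt before time $t/L$. For Theorem~\ref{t.sharp} we tilt the law by $e^{n\cH_1(0)}$ and use a moment identity of De Luca and Le Doussal \cite{DL}.

\subsection{Organization of paper}
Section~\ref{s.lg} constructs the coupling for the log-gamma polymer. Section~\ref{s.tools} gathers the continuum inputs. Section~\ref{s.limit} proves Theorems~\ref{t.main} and~\ref{t.tail} and Corollary~\ref{c.bk}, and Section~\ref{s.sharp} proves Theorem~\ref{t.sharp}. Three auxiliary lemmas are proved in Appendix~\ref{s.app}.

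\subsection*{Notation}
We write $\ii{a,b}=[a,b]\cap\mathbb Z$. Unnumbered constants $C,c$ may change between occurrences. Line ensembles carry the topology of locally uniform convergence, and $\Rightarrow$ denotes convergence in law.

\section{A monotone coupling in log-gamma}\label{s.lg}

\subsection{The dual environment}
Fix $m\ge n\ge2$. Let $R_a=\ii{a+1,m}\times\ii{a+1,n}$, and let $\partial R_a$ be the union of its top row and right column. For positive weights $X$ on $R_0$, let $Z(v)$ be the sum over up-right paths from $(1,1)$ to $v$ of the product of the weights on the path. Define weights on $R_1$ by
\begin{equation}\label{e.dual}
\frac1{\hat X(i,j)}=\frac{Z(i-1,j-1)}{Z(i,j-1)}+\frac{Z(i-1,j-1)}{Z(i-1,j)}.
\end{equation}
These are the dual weights in Sepp\"al\"ainen's Burke property \cite{Se}. Iterating the map $X\mapsto\hat X$ gives arrays $X^{(a)}$ on $R_a$, with $X^{(0)}=X$. Let $Z_{a+1}$ be the partition function of $X^{(a)}$ from the corner $(a+1,a+1)$. The rows up to $j$ of $\hat X$ depend only on the rows up to $j$ of $X$.

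The algebra in this subsection is a form of the geometric RSK correspondence \cite{NY,COSZ}, and a discrete version of the Darboux transformations in \cite{OW}. We prove what we need.

The transfer operator of row $j$ acts on functions of the column as follows: $v=\sU_ju$ means that
\[
v(i)=X(i,j)\bigl(v(i-1)+u(i)\bigr),\qquad v(0)=0.
\]
For an increasing tuple $\bi=(i_1,\dots,i_k)$, put $(u_1\wedge\dots\wedge u_k)(\bi)=\det[u_a(i_b)]$. We let $\sU_j$ act on functions of such tuples through its $k\times k$ minors, so that it acts factor by factor on wedge products. By the Lindstr\"om--Gessel--Viennot lemma, these minors are polynomials in $X$ with non-negative coefficients. With $\be_a$ the indicator of column $a$, the same lemma shows that
\[
T_k(\cdot,j):=\sU_j\cdots\sU_1(\be_1\wedge\dots\wedge\be_k),
\]
evaluated at $\bi$, is the partition function of $k$ disjoint paths from $(1,1),\dots,(k,1)$ to $(i_1,j),\dots,(i_k,j)$. Hats indicate the same objects for $\hat X$, started from its own corner. Thus $\hat T_k(\cdot,j)=\hat\sU_j\cdots\hat\sU_2(\be_2\wedge\dots\wedge\be_{k+1})$.

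For a function $F$ of increasing $k$-tuples in $\ii{2,m}$, define
\[
(\Lambda_jF)(i_0,\dots,i_k)=\prod_{b=0}^kZ(i_b,j)\sum_{\mathbf l:\ i_{b-1}<l_b\le i_b}\frac{F(\mathbf l)}{\prod_{b=1}^kZ(l_b-1,j)}.
\]

\begin{lemma}\label{l.inter}
For $j\ge2$ we have $\sU_j\Lambda_{j-1}=\Lambda_j\hat\sU_j$ and $T_{k+1}(\cdot,j)=\Lambda_j\hat T_k(\cdot,j)$.
\end{lemma}

\begin{proof}
For $i\ge2$ let
\[
D_ju(i)=Z(i-1,j)\Bigl(\frac{u(i)}{Z(i,j)}-\frac{u(i-1)}{Z(i-1,j)}\Bigr).
\]
We first show that $D_j\sU_j=\hat\sU_jD_{j-1}$. Put $v=\sU_ju$, $r=v/Z(\cdot,j)$, and $s=u/Z(\cdot,j-1)$. Comparing the recursions for $v$ and $Z(\cdot,j)$ gives $r(1)=s(1)$ and
\[
h(i):=Z(i,j-1)\bigl(s(i)-r(i)\bigr)=Z(i-1,j)\bigl(r(i)-r(i-1)\bigr)=D_jv(i),\qquad i\ge2.
\]
The first expression also defines $h(1)=0$. It follows that
\[
h(i)\Bigl(\frac1{Z(i,j-1)}+\frac1{Z(i-1,j)}\Bigr)=s(i)-r(i-1)=\frac{D_{j-1}u(i)+h(i-1)}{Z(i-1,j-1)}.
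\]
By \eqref{e.dual}, this says that $h=\hat\sU_jD_{j-1}u$.

Next,
\begin{equation}\label{e.wedge}
Z(\cdot,j)\wedge u_1\wedge\dots\wedge u_k=\Lambda_j(D_ju_1\wedge\dots\wedge D_ju_k).
\end{equation}
To see this, divide column $b$ of the determinant by $Z(i_b,j)$, subtract consecutive columns, and write each difference as a telescoping sum. The two identities give $\sU_j\Lambda_{j-1}F=\Lambda_j\hat\sU_jF$ for $F=D_{j-1}u_1\wedge\dots\wedge D_{j-1}u_k$. Such $F$ span, since $D_{j-1}$ is onto.

Finally, $D_1\sU_1\be_a=\be_a$ for $a\ge2$. So \eqref{e.wedge} gives $T_{k+1}(\cdot,1)=\Lambda_1(\be_2\wedge\dots\wedge\be_{k+1})$, and the second claim follows from the first.
\end{proof}

Write $[i]_k=(i-k+1,\dots,i)$. The definition of $\Lambda_j$ and induction give
\begin{equation}\label{e.packed}
(\Lambda_jF)([i]_{k+1})=Z(i,j)F([i]_k),\qquad T_k([i]_k,j)=\prod_{a=1}^kZ_a(i,j)\quad(i,j\ge k).
\end{equation}
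Thus $(\log Z_a(\cdot,j))_a$ is the usual log-gamma line ensemble at row $j$.

For general endpoints, consider vectors $\bz$ with the $k^2$ entries $z^+_{a,b}$ $(1\le a\le b\le k)$ and $z^-_{a,b}$ $(1\le a<b\le k)$. For $f=(f_1,f_2,\dots)$ set
\[
\ell_\bz(f)=\sum_{a\le b}f_a(z^+_{a,b})-\sum_{a<b}f_a(z^-_{a,b}).
\]
Adding a constant to one of $f_1,\dots,f_k$ adds the same constant to $\ell_\bz(f)$. Iterating Lemma~\ref{l.inter} gives, for $j\ge k$,
\begin{equation}\label{e.gt}
T_k(\bi,j)=\sum_{\bz\in\mathcal G(\bi)}\exp\ell_\bz\bigl(\log Z_1(\cdot,j),\dots,\log Z_k(\cdot,j)\bigr).
\end{equation}
Here $\mathcal G(\bi)\subseteq\ii{i_1,i_k}^{k^2}$ is defined by $z^+_{1,b}=i_b$ and, for $a<b$, by $z^+_{a,b-1}<z^+_{a+1,b}\le z^+_{a,b}$ and $z^-_{a,b}=z^+_{a+1,b}-1$.

We will need to localize paths at an intermediate row $n_0<n$. For an interval $J$ of columns, let $\mathbf 1_J$ be the indicator that all entries of a tuple lie in $J$. Write $T_k(i)=T_k([i]_k,n)$ and
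\[
T^J_k(i)=\bigl(\sU_n\cdots\sU_{n_0+1}\,\mathbf 1_JT_k(\cdot,n_0)\bigr)([i]_k).
\]
This is the contribution to $T_k(i)$ of the tuples of paths that all leave row $n_0$ within $J$. A superscript $(w)$ refers to the environment $X^{(w)}$.

\begin{lemma}\label{l.window}
If $i,n_0\ge w+k$, then $T^J_{w+k}(i)\le T_w(i)\,T_k^{J,(w)}(i)$.
\end{lemma}

\begin{proof}
For $F\ge0$, interlacing gives $\mathbf 1_J\Lambda_{n_0}F\le\Lambda_{n_0}(\mathbf 1_JF)$. Take $F=\hat T_k(\cdot,n_0)$ and apply $\sU_n\cdots\sU_{n_0+1}$. Lemma~\ref{l.inter} and \eqref{e.packed} yield $T^J_{k+1}(i)\le Z(i,n)\hat T^J_k(i)$. This holds for every $k$ and every environment, so we may apply it $w$ times.
\end{proof}

\subsection{The coupling}
Now let the weights $X$ be i.i.d.\ with the inverse-gamma density $\Gamma(\theta)^{-1}x^{-\theta-1}e^{-1/x}$. For $w<n$, let $\F_w$ be the $\sigma$-algebra generated by $Z_a|_{\partial R_{a-1}}$, $1\le a\le w$. The top $w$ curves at row $n$ are $\F_w$-measurable. The next lemma is a version of \cite[Corollary 2.16]{GHZ} at the level of the environment.

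\begin{lemma}\label{l.tilt}
Given $\F_w$, the law of $X^{(w)}$ has a positive, bounded, coordinatewise decreasing density with respect to the i.i.d.\ inverse-gamma law on $R_w$.
\end{lemma}

\begin{proof}
Take $w=1$ first. The maps $\log X\mapsto\log Z\mapsto(\log Z|_{\partial R_0},\log\hat X)$ are triangular bijections with Jacobian $\pm1$. For the second map, one solves \eqref{e.dual} for $Z(i-1,j-1)$, starting from the top right corner. The density of $\log X$ is proportional to $\prod X^{-\theta}e^{-1/X}$, and we express it in the new variables.

We have $\hat X(i,j)=X(i,j)\frac{Z(i-1,j)Z(i,j-1)}{Z(i-1,j-1)Z(i,j)}$, which telescopes to $\prod X=Z(m,n)\prod\hat X$. Also
\[
\sum_{v\in R_0}\frac1{X(v)}=\frac1{Z(1,1)}+\sum_{u\to v}\frac{Z(u)}{Z(v)},
\]
where the last sum is over the upward and rightward edges of $R_0$. The edges with $u\notin\partial R_0$ contribute $\sum1/\hat X$, and the others contribute a function of $Z|_{\partial R_0}$. So the conditional density of $\hat X$ relative to the i.i.d.\ law is proportional to $e^{-1/Z(1,1)}$.

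Write \eqref{e.dual} as $Z(i-1,j-1)^{-1}=\hat X(i,j)\bigl(Z(i,j-1)^{-1}+Z(i-1,j)^{-1}\bigr)$ and iterate until the boundary is reached. This gives
\[
\frac1{Z(1,1)}=\sum_{(i,j)\in\partial R_1}\hat Z(i,j)\Bigl(\frac{\mathbf 1_{i=m}}{Z(i,j-1)}+\frac{\mathbf 1_{j=n}}{Z(i-1,j)}\Bigr).
\]
For fixed $Z|_{\partial R_0}$ this is increasing in $\hat X$, which proves the case $w=1$.

The density just found depends on $\hat X$ only through $\hat Z|_{\partial R_1}$. It therefore disappears when we condition further on $\hat Z|_{\partial R_1}$, and the same computation applies to $X^{(1)}$. Induction finishes the proof.
\end{proof}

\begin{proposition}\label{p.coupling}
On the same probability space there is an i.i.d.\ inverse-gamma array $\tilde X$ on $R_w$ such that:
\begin{enumerate}
\item $X^{(w)}\le\tilde X$, and $\tilde X$ is independent of $\F_w$;
\item for each $n_0$, the rows of $\tilde X$ above $n_0$ are independent of the $\sigma$-algebra generated by $\F_w$ and the rows up to $n_0$ of $X^{(w)}$ and $\tilde X$.
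\end{enumerate}
\end{proposition}

\begin{proof}
We use the Knothe--Rosenblatt rearrangement. List the entries of $X^{(w)}$ row by row as $\xi_1,\xi_2,\dots$. Let $G$ be the inverse-gamma distribution function, and let $G_l$ be the conditional distribution function of $\xi_l$ given $\F_w$ and $\xi_1,\dots,\xi_{l-1}$. Integrating out later coordinates against a product measure preserves monotonicity. So by Lemma~\ref{l.tilt}, $G_l$ has a decreasing density relative to $G$, and hence $G_l\ge G$.

Put $\tilde\xi_l=G^{-1}(G_l(\xi_l))$. Then $\tilde\xi_l\ge\xi_l$, and $\tilde\xi_l$ has distribution $G$ and is independent of $(\F_w,\xi_1,\dots,\xi_{l-1})$. The latter determine $\tilde\xi_1,\dots,\tilde\xi_{l-1}$, so both claims follow.
\end{proof}

\section{Inputs and tools for the KPZ line ensemble}\label{s.tools}

\subsection{Log-concavity and monotonicity}
The first input is due to Wu \cite{Wu}.

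\begin{lemma}\label{l.wu}
The finite-dimensional distributions of $\cH^t$ are log-concave. Moreover, let $\P'$ be either $\P$ or $\P(\,\cdot\mid\sE_{y_0,L})$, with expectation $\E'$. For every $j$ and every interval of length $\eta$, the oscillation of $\cH_j-\E'\cH_j$ on that interval is almost surely finite, and exceeds $1$ with $\P'$-probability at most $Ce^{-c/\eta}$. The constants are absolute.
\end{lemma}

\begin{proof}
Wu's class $\mathbf{LC}$ consists of the weak limits of Brownian ensembles reweighted by $e^{-\mathbf H}$, where $\mathbf H$ is a sum of convex functions of the values at finitely many times and the integral of a convex potential. It contains $\cH^t$ and is closed under weak limits. Its members have both stated properties, by \cite[Corollary 2.7 and Theorem 2.8(ii)]{Wu}. Reweighting by the bounded continuous function $\exp(-\lambda(u-\cH_1(y_0))^+)$ adds an admissible term to $\mathbf H$, and so preserves the class. Letting $\lambda\to\infty$ shows that the conditioned law is also in $\mathbf{LC}$.
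\end{proof}

\begin{lemma}\label{l.hazard}
For $t>0$ and $L,v\ge0$, we have $\P(\sE_{y_0,L-v})\le e^{\kappa v}\P(\sE_{y_0,L})$, where $\kappa=C(1+(1+L)/t)^{1/2}$ and $C$ is absolute.
\end{lemma}

\begin{proof}
The function $\Psi(L)=-\log\P(\sE_{y_0,L})$ is non-negative, does not depend on $y_0$, and is convex by Lemma~\ref{l.wu}. By \cite[Proposition 3.9]{GHZ}, $\P(\hat{\mathfrak h}_{t,1}(0)>u)\ge\exp(-5u^{3/2})$ for all $t>0$ and $u>C(1\vee t^{-1/6})$. In our variables this gives $\Psi(2h)\le Ch^{3/2}t^{-1/2}$ for $h\ge1\vee t^{1/3}$. With $h=L\vee1\vee t^{1/3}$, convexity yields
\[
\Psi(L)-\Psi(L-v)\le v\,\frac{\Psi(2h)-\Psi(h)}h\le Cv\sqrt{h/t}\le\kappa v.\qedhere
\]
\end{proof}

The conditional law of $\cH$ given $\cH_1(y)=u$ has a version that is stochastically increasing in $u$; see \cite[Theorem 2.7]{GH} or \cite[Lemma 3.8]{GHZ}. We always use this version. For the last sentence of Corollary~\ref{c.bk} we need a variant for several curves, which is proved in the appendix.

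\begin{lemma}\label{l.mono}
Let $\sB$ be an increasing event of $\cH$ and let $I'$ be a compact interval. For almost every value $\mathbf f$ of $\cH_{\le w}|_{I'}$ for which the right side is defined,
\[
\P\bigl(\sB\mid\cH_{\le w}|_{I'}=\mathbf f\bigr)\le\P\bigl(\sB\mid\cH_{\le w}|_{I'}\ge\mathbf f\bigr).
\]
\end{lemma}

\subsection{A short time estimate}
For a compactly supported probability measure $\rho$ on $\R^{k^2}$, put
\[
V(\rho,f)=\log\int e^{\ell_\bz(f)}\rho(d\bz).
\]
When $k=1$ this is $\log\int e^{f_1}d\rho$. We write $f_{>a}=(f_{a+1},f_{a+2},\dots)$. The following bound, also proved in the appendix, is uniform in $\rho$.

\begin{lemma}\label{l.short}
For each $K\in\N$ there are $\delta_0\in(0,1)$ and $C_1>0$ such that the following holds. Let $\delta\le\delta_0$, $q=\delta^{-1/2}$, and $g=\cH^\delta-\bH^\delta$. For all $a\ge0$ and $k\ge1$ with $a+k\le K$, every deterministic $\rho$, and $u\ge0$,
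\[
\P\bigl(|V(\rho,g_{>a})|>C_1+u\bigr)\le e^{-q(1+u)}.
\]
\end{lemma}

\section{From log-gamma polymers to the KPZ line ensemble}\label{s.limit}

\subsection{Scalings}
Fix $t$ and $w$. For $\nu\in\N$ and a parameter $\theta=\theta_\nu\ge\nu+1$, let
\[
n=\lfloor t\nu^2\rfloor,\qquad m=\lceil\theta(t+1)\nu\rceil,\qquad\alpha=\log(\theta-1)-\nu/\theta.
\]
Tildes refer to the array $\tilde X$ of Proposition~\ref{p.coupling}, started from its corner $(w+1,w+1)$. For $0<s\le t$, put $j=\lfloor s\nu^2\rfloor$ and $i=\theta(s\nu+x)$, and define
\begin{align*}
\cH^{s,\nu}_a(x)&=\log Z_a(i,j)+\alpha i+j\log\nu,\\
\tH^{s,\nu}_a(x)&=\log\tilde Z_a(i,j)+\alpha(i-w)+(j-w)\log\nu,
\end{align*}
interpolating linearly between integer values of $i$. The next lemma is deduced in the appendix from the convergence of the O'Connell--Yor polymer \cite{CH,Ni}.

\begin{lemma}\label{l.approx}
If $\theta_\nu\to\infty$ fast enough, then the following hold.
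\begin{enumerate}
\item For every $s\in(0,t]$, we have $\cH^{s,\nu}\Rightarrow\cH^s$ and $\tH^{s,\nu}\Rightarrow\cH^s$.
\item Let $0<\delta<t$, $k\in\N$, and $y\in\R$. With $n_0=\lfloor\delta\nu^2\rfloor$, $J=\ii{\theta(\delta\nu-r),\theta(\delta\nu+r)}$, and $i_y=\lfloor\theta(t\nu+y)\rfloor$,
\[
\lim_{r\to\infty}\limsup_{\nu\to\infty}\P\bigl(T_k^J(i_y)<\tfrac12T_k(i_y)\bigr)=0.
\]
\end{enumerate}
\end{lemma}

Fix a subsequence along which $(\cH^{t,\nu},\tH^{t,\nu})$ converges in law, and call the limit $(\cH,\tH)$. \emph{This is the coupling of Theorem~\ref{t.main}.} Independence passes to weak limits, so $\tH$ is independent of $\cH_{\le w}$.

\subsection{Comparison with an earlier time}

\begin{proposition}\label{p.rep}
Let $0<\delta<t$, $k\in\N$, $y,y_0\in\R$, and $\varepsilon>0$. One can realize $(\cH,\tH)$ on a probability space that also carries processes $g,\tilde g$, each distributed as $\cH^\delta-\bH^\delta$, random compactly supported probability measures $Q$ on $\R^{k^2}$ and $P$ on $\R$, and a random variable $Y\in[-\infty,\infty]$, with these properties:
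\begin{enumerate}
\item $Q$ is independent of $(\cH_{\le w},g_{>w},\tilde g)$, and $(Q,\tilde g)$ is independent of $\cH_{\le w}$;
\item $(Y,P)$ is independent of $g$;
\item with probability at least $1-\varepsilon$, and with $d_a$ as in \eqref{e.gap},
\begin{gather}
\Delta_k(y)\le1+\sum_{a=1}^kd_a+V(Q,g_{>w})-V(Q,\tilde g),\label{e.rep1}\\
|\cH_1(y_0)-Y-V(P,g)|\le1.\label{e.rep2}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
We construct the objects for finite $\nu$ and then take a limit. Let $g=\cH^{\delta,\nu}-\bH^\delta$ and $\tilde g=\tH^{\delta,\nu}-\bH^\delta$. We identify column $i$ of row $n_0$ with the point $i/\theta-\delta\nu$, so that $J\subseteq[-r,r]$. By Lemma~\ref{l.approx}(2), we can fix $r$ such that, for large $\nu$, with probability at least $1-\varepsilon$,
\begin{equation}\label{e.good}
T^J_{w+k}(i_y)\ge\tfrac12T_{w+k}(i_y)\qquad\text{and}\qquad T^J_1(i_{y_0})\ge\tfrac12T_1(i_{y_0}).
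\end{equation}

For an increasing tuple $\bi$ in $J$ and $\bz\in\mathcal G(\bi)$, let $\pi(\bz)$ be the matrix element of $\tilde\sU_n\cdots\tilde\sU_{n_0+1}$ from $\bi$ to $[i_y]_k$. It is positive for large $\nu$ and depends only on the rows of $\tilde X$ above $n_0$. Use Lemma~\ref{l.window}, then $X^{(w)}\le\tilde X$ on those rows, and then \eqref{e.gt} for $X^{(w)}$. This gives the first of the inequalities
\begin{align*}
\frac{T^J_{w+k}(i_y)}{T_w(i_y)}&\le\sum_\bz\pi(\bz)\exp\ell_\bz\bigl((\log Z_{w+a}(\cdot,n_0))_{a}\bigr),\\
\tilde T_k(i_y)&\ge\sum_\bz\pi(\bz)\exp\ell_\bz\bigl((\log\tilde Z_a(\cdot,n_0))_{a}\bigr).
\end{align*}
The second is $\tilde T_k\ge\tilde T_k^J$ together with \eqref{e.gt} for $\tilde X$.

Let $\gamma=w(\alpha+\log\nu)$. By the definitions, there are deterministic functions $\phi_a$ with
\[
\log\tilde Z_a(\cdot,n_0)=\phi_a+\tilde g_a,\qquad\log Z_{w+a}(\cdot,n_0)=\phi_a+g_{w+a}+d_a-\gamma.
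\]
Let $Q$ be the probability measure with $Q(\bz)\propto\pi(\bz)e^{\ell_\bz(\phi)}$. Dividing the two inequalities, we find on \eqref{e.good} that
\[
\log\frac{T_{w+k}(i_y)}{T_w(i_y)\,\tilde T_k(i_y)}+k\gamma\le\log2+\sum_{a=1}^kd_a+V(Q,g_{>w})-V(Q,\tilde g).
\]
By \eqref{e.packed}, the left side is $\sum_{a\le k}(\cH^{t,\nu}_{w+a}-\tH^{t,\nu}_a)$ evaluated at $i_y/\theta-t\nu=y+o(1)$. This is the prelimiting form of \eqref{e.rep1}. The process $g_{>w}$ is a function of the rows up to $n_0$ of $X^{(w)}$, and $\tilde g$ is a function of those of $\tilde X$. So (1) follows from Proposition~\ref{p.coupling}.

Similarly, $T_1^J(i_{y_0})=\sum_{z\in J}\pi_0(z)e^{g_1(z)}$, where $\pi_0$ depends only on the rows of $X$ above $n_0$. Take $P\propto\pi_0$ and $Y=\log\sum_z\pi_0(z)+\alpha i_{y_0}+n\log\nu$. Then (2) holds, and \eqref{e.good} implies the prelimiting form of \eqref{e.rep2}.

The measures $Q,P$ are supported in fixed compact sets, so all the objects are jointly tight. Pass to a further subsequence. The independence statements persist. On such measures $V$ is jointly continuous, so \eqref{e.rep1} and \eqref{e.rep2} define a closed set. The portmanteau theorem gives (3).
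\end{proof}

\subsection{Proofs of the BK inequalities}
Take $\delta_0,C_1$ from Lemma~\ref{l.short} with $K=w+k$. Set
\[
\delta=C_2/M,\qquad q=\delta^{-1/2}.
\]
By \eqref{e.gap}, we can choose $C_2=C_2(w,k)$ so that
\begin{equation}\label{e.choice}
1+\sum_{a=1}^kd_a+2C_1\le wk\log M-2k-1.
\end{equation}
The hypothesis $M\ge C(1+t^{-1})$ ensures that $\delta\le\delta_0$ and $\delta<t$. We first reduce to bounds at a single point.

\begin{lemma}\label{l.sup}
Let $\P'$ be $\P$ or $\P(\,\cdot\mid\sE_{y_0,L})$. Suppose that $\P'(\Delta_k(y)>wk\log M-2k-1)\le Ce^{-c\sqrt M}$ for all $y$. Then $\P'(\sup_I\Delta_k>wk\log M)\le C'(1+|I|)e^{-c'\sqrt M}$, where $C',c'$ depend only on $C,c,k$.
\end{lemma}

\begin{proof}
The law of $\tH$ under $\P'$ is its unconditioned law, so Lemma~\ref{l.wu} applies to both ensembles. Cover $I$ by at most $1+|I|\sqrt M$ intervals of length $M^{-1/2}$. On each of them $\E'\Delta_k$ is bounded, since $\Delta_k$ is continuous and $\Delta_k-\E'\Delta_k$ has finite oscillation. Choose a deterministic point $y_*$ of the interval at which $\E'\Delta_k$ is within $1$ of its supremum there.

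Outside an event of probability $Ce^{-c\sqrt M}$, the oscillation of $\Delta_k-\E'\Delta_k$ on the interval is at most $2k$. In that case $\Delta_k\le\Delta_k(y_*)+2k+1$ throughout the interval. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Apply Proposition~\ref{p.rep}. Since $Q$ is independent of $g_{>w}$ and of $\tilde g$, we may use Lemma~\ref{l.short} conditionally on $Q$. So each of $|V(Q,g_{>w})|$ and $|V(Q,\tilde g)|$ exceeds $C_1$ with probability at most $e^{-q}$. By \eqref{e.rep1} and \eqref{e.choice},
\[
\P\bigl(\Delta_k(y)>wk\log M-2k-1\bigr)\le\varepsilon+2e^{-q}.
\]
The left side does not depend on $\varepsilon$. Let $\varepsilon\to0$ and apply Lemma~\ref{l.sup}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.bk}]
Outside an event of probability $C(1+|I|)e^{-c\sqrt M}$, we have $\cS_{w,k}-wk\log M\le\tH_1+\dots+\tH_k$ on $I$ for all $k\le N$. Since $\sA$ is increasing and $\tH$ is independent of $\sE$, the first claim follows. The second follows from the first and Lemma~\ref{l.mono}.
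\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.tail}]
Here $w=k=1$. Write $\sE=\sE_{y_0,L}=\{\cH_1(y_0)\ge u_0\}$, and let $\kappa$ be as in Lemma~\ref{l.hazard}. The hypothesis on $M$ lets us assume that $q\ge2(2C_1+3)\kappa$. Apply Proposition~\ref{p.rep}. The main step is to show that rare events at time $\delta$ stay rare given $\sE$:
\begin{equation}\label{e.transfer}
\P(\sB\cap\sE)\le C\varepsilon+Ce^{-q/2}\,\P(\sE)\qquad\text{whenever }\sB\in\sigma(g)\text{ and }\P(\sB)\le e^{-q}.
\end{equation}

Let $V_1=V(P,g)$. By property (2) and Lemma~\ref{l.short}, $\P(|V_1|>C_1+j\mid Y,P)\le e^{-q(1+j)}$ for $j\ge0$. Taking $j=0$ and using \eqref{e.rep2}, we get for all $u$ that
\[
\tfrac12\P(Y\ge u)\le\P(Y\ge u,\ V_1\ge-C_1)\le\P\bigl(\cH_1(y_0)\ge u-C_1-1\bigr)+\varepsilon.
\]
When $\sE$ and \eqref{e.rep2} both hold, $Y\ge u_0-1-V_1$. Split according to whether $V_1\le C_1$ or $V_1\in(C_1+j,C_1+j+1]$ for some integer $j\ge0$. In the first case use that $\sB$ is independent of $Y$, and in the others discard $\sB$. We obtain
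\begin{align*}
\P(\sB\cap\sE)&\le\varepsilon+2\sum_{j\ge0}e^{-q(1+j)}\,\P(Y\ge u_0-C_1-j-2)\\
&\le\varepsilon+4\sum_{j\ge0}e^{-q(1+j)}\bigl(e^{\kappa(2C_1+3+j)}\P(\sE)+\varepsilon\bigr),
\end{align*}
where the second line uses Lemma~\ref{l.hazard}. Since $\kappa(2C_1+3+j)\le q(1+j)/2$, this proves \eqref{e.transfer}.

The measure $Q$ is independent of $(\cH_1,g_{>1})$. We may therefore apply \eqref{e.transfer} to $\sB=\{V(\rho,g_{>1})>C_1\}$ for each fixed $\rho$, and integrate over the law of $Q$. Also $\P(V(Q,\tilde g)<-C_1,\,\sE)\le e^{-q}\P(\sE)$, because $(Q,\tilde g)$ is independent of $\cH_1$. By \eqref{e.rep1} and \eqref{e.choice},
\[
\P\bigl(\Delta_1(y)>\log M-3,\ \sE\bigr)\le C\varepsilon+Ce^{-q/2}\,\P(\sE).
\]
Let $\varepsilon\to0$, divide by $\P(\sE)$, and apply Lemma~\ref{l.sup}. This gives \eqref{e.tail}. Inequality \eqref{e.tailbk} follows because $\tH$ is independent of $\sE$. The version with ``$=L$'' follows from monotonicity in the conditioning.
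\end{proof}

\section{Necessity of the shift}\label{s.sharp}

In this section $t$ is fixed, except when we differentiate in it, and constants may depend on $t$. Put
\[
\mu_n=\E\,e^{n\cH^t_1(0)},\qquad\Theta_n=\E\,e^{(n-1)\cH^t_1(0)+\cH^t_2(0)}.
\]

\subsection{Moment formulas}
The following identity was derived by De Luca and Le Doussal \cite[eq.~(16)]{DL} with the replica Bethe ansatz. We give a short proof from the moment formulas established by Nica.

\begin{lemma}\label{l.dl}
For $n\ge2$, we have $(n-1)\Theta_n=\bigl(\frac{n^3-n}{12}-2\partial_t-\frac1t\bigr)\mu_n$.
\end{lemma}

\begin{proof}
Integrating over vertical lines with $\operatorname{Re}z_a>\operatorname{Re}z_{a+1}+1$, define
\[
\langle f\rangle=\int f(z)\prod_{a<b}\frac{z_a-z_b}{z_a-z_b-1}\prod_{a=1}^ne^{tz_a^2/2}\frac{dz_a}{2\pi\mathrm i}.
\]
The formulas of \cite[Corollary 1.15]{Ni}, extended to coinciding points by continuity, give
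\[
\E\,e^{n\cH_1(x)}=\langle e^{x\sum z_a}\rangle,\qquad\Theta_n=-\tfrac12\langle(z_1-z_2)(z_1-z_2-1)\rangle.
\]
In the second formula Nica places $z_1$ and $z_2$ on a common line. The integrand has no pole in $z_1-z_2$, so the lines can be separated. By stationarity, the first formula equals $e^{-nx^2/2t}\mu_n$. Differentiating in $t$ and in $x$ gives
\begin{equation}\label{e.quad}
\Bigl\langle\sum_{a<b}(z_a-z_b)^2\Bigr\rangle=n\Bigl\langle\sum z_a^2\Bigr\rangle-\Bigl\langle\Bigl(\sum z_a\Bigr)^2\Bigr\rangle=2n\,\partial_t\mu_n+\frac nt\mu_n.
\end{equation}

Let $v_a=z_a+a$. If a polynomial $S$ is symmetric in $z_a,z_{a+1}$, then $\langle(v_a-v_{a+1})S\rangle=0$. Indeed, the pole between these two variables is cancelled, their contours can be merged, and the integrand is then antisymmetric in them. If $f$ has degree at most two in $v$, then $f$ minus its image under $v_a\leftrightarrow v_{a+1}$ has this form. Hence, on such polynomials, $\langle\cdot\rangle$ is invariant under all permutations of $v$.

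It follows that $\langle v_a-v_b\rangle=0$ and $\langle(v_a-v_b)^2\rangle=-2\Theta_n$ for $a\ne b$. So the left side of \eqref{e.quad} equals $-n(n-1)\Theta_n+\mu_n\sum_{a<b}(b-a)^2$. The last sum is $n^2(n^2-1)/12$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l.asym}
As $n\to\infty$,
\[
\mu_n\sim\frac{(n-1)!}{\sqrt{2\pi tn}}\,e^{t(n^3-n)/24},\qquad\Theta_{n+1}\sim\frac{n^2}4\,p_t(0)\,\mu_n.
\]
\end{lemma}

\begin{proof}
We use the expansion over partitions from \cite{BC}, in the form with real variables obtained in \cite[Section 3]{BG}:
\begin{gather*}
\mu_n=\sum_{\lambda\vdash n}\frac{n!}{\prod_im_i!\prod_a\lambda_a}\,e^{t(\sum\lambda_a^3-n)/24}I_\lambda(t),\\
I_\lambda(t)=\int\prod_{a<b}\frac{4(x_a-x_b)^2+(\lambda_a-\lambda_b)^2}{4(x_a-x_b)^2+(\lambda_a+\lambda_b)^2}\prod_ae^{-t\lambda_ax_a^2/2}\frac{dx_a}{2\pi}.
\end{gather*}
Here $m_i$ counts the parts equal to $i$, and there is one real variable for each part. There are at most $2^n$ partitions, and $I_\lambda+|I_\lambda'|\le C^n$. So the partitions with $\sum\lambda_a^3\le S$ contribute at most $e^{tS/24+O(n\log n)}$ to $\mu_n$, and likewise to $\Theta_n$ through Lemma~\ref{l.dl}. In $\mu_n$, every $\lambda\ne(n)$ has $\sum\lambda_a^3\le(n-1)^3+1$. This gives the first claim.

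For $\Theta_{n+1}$, the operator of Lemma~\ref{l.dl} annihilates the term $\lambda=(n+1)$. Apart from this partition and $(n,1)$, all partitions have $\sum\lambda_a^3\le(n-1)^3+8$ and are negligible. For $\lambda=(n,1)$, the cross factor lies between $(n-1)^2/(n+1)^2$ and $1$. So its term in $\mu_{n+1}$ is asymptotic to $n\,p_t(0)\mu_n$, and $|I'_\lambda|\le CI_\lambda$. The operator multiplies this term by
\[
\frac{(n+1)^3-n^3-1}{12}+O(1)\sim\frac{n^2}4.
\]
Dividing by $n$ gives the second claim.
\end{proof}

\subsection{Proof of the lower bound on the shift}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
(1) The function $\varphi(L)=\E[e^{\cH_2(0)}\mid\cH_1(0)=L]$ is non-decreasing. Let $\P_n$ have density $e^{n\cH_1(0)}/\mu_n$ with respect to $\P$, and let $L_n=tn^2/8$. By Lemma~\ref{l.asym},
\begin{equation}\label{e.tilted}
\E_n\varphi(\cH_1(0))=\frac{\Theta_{n+1}}{\mu_n}\sim\frac{2L_n}t\,p_t(0).
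\end{equation}
The same lemma gives $\E_ne^{\pm\cH_1(0)}=\mu_{n\pm1}/\mu_n=e^{\pm L_n+O(n)}$. Hence
\begin{equation}\label{e.conc}
\P_n\bigl(|\cH_1(0)-L_n|>u\bigr)\le e^{Cn-u}.
\end{equation}
For fixed $\eta\in(0,1)$, monotonicity and \eqref{e.conc} give $\varphi((1-\eta)L_n)\le(1+o(1))\E_n\varphi(\cH_1(0))$. Since $L_{n+1}/L_n\to1$ and $\eta$ is arbitrary, \eqref{e.tilted} implies $\limsup\varphi(L)/L\le2p_t(0)/t$.

In particular $\varphi(L)\le C(1+L^+)$. With this bound, \eqref{e.conc} gives $\E_n\varphi(\cH_1(0))\le\varphi((1+\eta)L_n)+o(1)$, which yields the matching lower limit. Finally, $p_t(0)=\E e^{\cH_1(0)}$.

(2) Take $L$ large, and condition on $\cH_1(0)\ge L$. We have $\cH_2(0)=\Delta_1(0)+\tH_1(0)$. The conditional fourth moment of $e^{\Delta_1(0)}$ is at most $CL^4$ by \eqref{e.tail}, and that of $e^{\tH_1(0)}$ is $\mu_4$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{e.second}
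\E\bigl[e^{2\cH_2(0)}\mid\cH_1(0)\ge L\bigr]\le CL^2.
\end{equation}
By monotonicity, this controls the upper tail of $\cH_2(0)-\log L$ under both conditionings.

Let $\sigma_L$ be the law of $\cH_2(0)-\log L$ given $L-1\le\cH_1(0)\le L$. It is stochastically smaller than both laws of interest, so it remains to show that $(\sigma_L)$ is tight. By (1), \eqref{e.second}, and monotonicity, $\int e^xd\sigma_L\ge c$ and $\int e^{2x}d\sigma_L\le C$. The Paley--Zygmund and Markov inequalities then give $\sigma_L([-C,C])\ge c$.

By Lemma~\ref{l.wu}, $\sigma_L$ is a marginal of a log-concave law restricted to a convex set, and so is log-concave. A log-concave density on $\R$ is bounded by the reciprocal of its standard deviation. The variances of the $\sigma_L$ are therefore bounded. Their means are then bounded too, by Chebyshev's inequality and $\sigma_L([-C,C])\ge c$. This proves tightness.

(3) Choose $u$ with $\P(\cH_1(0)\ge u)<1/4$. By (2), choose $C$ so that $\cH_2(0)\ge\log L-C$ has conditional probability at least $3/4$. The assumed inequality forces $s+u>\log L-C$.
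\end{proof}

\appendix
\section{Auxiliary proofs}\label{s.app}

\subsection{The scaling limit}
Let $O_k(j,u)$ be the O'Connell--Yor partition function of $k$ non-intersecting paths from $(0,1),\dots,(0,k)$ to $(u,j-k+1),\dots,(u,j)$. It is the Lebesgue integral, over the jump times, of the exponential of the Brownian increments collected by the paths. Put
\[
\mathcal O^\nu_k(j,u)=\log O_k(j,u)+k\bigl(j\log\nu-(\nu+\tfrac12)u\bigr),\qquad\nu_j=\sqrt{j/s}.
\]
The tightness in \cite[Theorem 3.9]{CH} and the identification in \cite[Corollaries 1.7 and 1.9]{Ni} give, for each $s>0$,
\begin{equation}\label{e.oy}
\bigl(\mathcal O^{\nu_j}_k(j,s\nu_j+\cdot)\bigr)_k\Rightarrow(\cS^s_{0,k})_k\qquad\text{as }j\to\infty.
\end{equation}
By \cite[Corollary 1.7]{Ni}, the means of the exponentials also converge at each point.

\begin{proof}[Proof of Lemma~\ref{l.approx}]
(1) Fix $\nu$ and let $\theta\to\infty$. The weights $(\theta-1)X$ have mean one. By Donsker's theorem, the row sums $\sum_{i\le\theta u}\log((\theta-1)X(i,j))$ converge to independent processes $B_j(u)-u/2$, with $B_j$ standard Brownian motions. A tuple of paths counted by $T_k([i]_k,j)$ has $k(i+j-k)$ vertices and $k(j-k)$ free jump locations. So $(\theta-1)^{ki}T_k([i]_k,j)$, with $i=\lfloor\theta u\rfloor$, is a Riemann sum converging to $e^{-ku/2}O_k(j,u)$. By \eqref{e.packed},
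\[
\sum_{a\le k}\bigl(\log Z_a(i,j)+\alpha i+j\log\nu\bigr)\Rightarrow\mathcal O_k^\nu(j,u),
\]
jointly in $k\le j\le n$ and uniformly in $u\in[1,(t+1)\nu]$. The means of the exponentials converge as well. So do the laws of the scaled jump locations of a uniformly chosen tuple of paths. We choose $\theta_\nu$ so large that all these approximations are accurate to within $1/\nu$, in the Prokhorov metric where laws are concerned.

If $j=s\nu^2+O(1)$, then $\nu-\nu_j=O(1/\nu)$. For $u=s\nu+O(1)$ we then have
\[
\mathcal O^\nu_k(j,u)-\mathcal O^{\nu_j}_k(j,u)=k(\nu-\nu_j)(s\nu_j-u)+O(\nu^{-2})=O(1/\nu).
\]
So (1) follows from \eqref{e.oy}, with $j=\lfloor s\nu^2\rfloor$ for $\cH^{s,\nu}$ and $j=\lfloor s\nu^2\rfloor-w$ for $\tH^{s,\nu}$.

(2) Let $\tau=T_k(i_y)e^{k(\alpha i_y+n\log\nu)}$. By (1), $\tau$ converges in law to a positive variable. Its mean is bounded: this follows from the convergence of means in \eqref{e.oy}, since the mean of $\exp\mathcal O_k^\nu(n,u)$ is proportional to $u^{k(n-k)}e^{-k\nu u}$, whose logarithmic derivative is bounded for $u=t\nu+O(1)$.

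All tuples of paths have the same expected weight. Let $\zeta$ be the fraction of tuples in which some path leaves row $n_0$ outside $J$. By Markov's inequality, for every $\eta>0$,
\[
\P\bigl(T_k^J(i_y)<\tfrac12T_k(i_y)\bigr)\le\P(\tau\le\eta)+2\zeta\,\E\tau/\eta.
\]
It remains to show that $\lim_{r\to\infty}\limsup_\nu\zeta=0$. By the choice of $\theta_\nu$, we may use uniformly distributed semi-discrete paths. By the Karlin--McGregor formula, their exit times from row $n_0$ have density proportional to
\[
\prod_{a<b}(x_a-x_b)^2\prod_{a=1}^kx_a^{n_0-k}(u-x_a)^{n-n_0-k}\quad\text{on }[0,u]^k,\qquad u=t\nu+y.
\]
Without the first product, the $x_a/u$ are independent beta variables, and $x_a-\delta\nu$ converges with all moments to a Gaussian of mean $y\delta/t$ and variance $\delta(1-\delta/t)$. The first product is a fixed non-zero polynomial in the variables $x_a-\delta\nu$, so reweighting by it preserves tightness.
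\end{proof}

\subsection{The short time estimate}

\begin{proof}[Proof of Lemma~\ref{l.short}]
Let $B=2k^2$. We first show that, for $j\le K$ and small $\delta$,
\begin{equation}\label{e.mom}
\E\,W_j(\delta,x)^{\pm Bq}\le e^{C_0q}.
\end{equation}
Put $\beta=\delta^{1/4}=q^{-1/2}$. By stationarity and Brownian scaling, $W_j(\delta,x)$ has the law of $W=1+\sum_{l\ge1}\beta^lI_l$. Here $I_l$ lies in the $l$th Wiener chaos and does not depend on $\delta$. Moreover $\sum b^l\|I_l\|_2^2<\infty$ for every $b>0$; see \cite[Proposition 4.2]{OW} or \cite[Proposition 2.3]{Ni}. Gaussian hypercontractivity gives
\[
\|W\|_{Bq}^2\le1+\sum_{l\ge1}(Bq\beta^2)^l\|I_l\|_2^2\le C,
\]
which handles the positive moment.

For the negative moment we use an argument of Paouris and Valettas \cite{PV}. Let $\Phi$ be the standard normal distribution function. The variable $\log O_j$ is a convex function of the Brownian motions. By Ehrhard's inequality \cite{Eh}, applied to its sublevel sets, $\Phi^{-1}$ of its distribution function is concave. By \eqref{e.oy}, $\psi(r)=\Phi^{-1}(\P(\log W\le r))$ is concave too.

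Since $\operatorname{Var}W\le C\beta^2$, there is $b$ such that $\P(|\log W|\ge b\beta)\le1/4$ for small $\delta$. Thus $\psi(b\beta)\ge c_0$ and $\psi(-b\beta)\le-c_0$, where $c_0=\Phi^{-1}(3/4)$. Concavity gives $\psi(-r)\le-c_0r/(b\beta)$ for $r\ge b\beta$. Hence $\P(\log W\le-r)\le e^{-cqr^2}$ for $r\ge1$. Integrating this bound gives $\E W^{-Bq}\le e^{Cq}$, and \eqref{e.mom} is proved.

By \eqref{e.def}, $\ell_\bz(g_{>a})$ is a sum of $B$ terms of the form $\pm\log W_j(\delta,z)$ with $0\le j\le K$. H\"older's inequality and \eqref{e.mom} give $\E e^{\pm q\ell_\bz(g_{>a})}\le e^{C_0q}$ for every $\bz$. The maps $x\mapsto x^{\pm q}$ are convex, so Jensen's inequality gives $\E e^{\pm qV(\rho,g_{>a})}\le e^{C_0q}$. Markov's inequality yields the lemma with $C_1=C_0+2$.
\end{proof}

\subsection{Monotonicity for several curves}

\begin{proof}[Proof of Lemma~\ref{l.mono}]
The variables $\log Z_a(i,n)$ form a marginal of a law on Euclidean space whose log-density is a sum of terms $-e^{x_u-x_v}$ and of functions of single coordinates; see \cite{COSZ} or \cite[Lemma 2.15]{GHZ}. Such a density is log-supermodular, and it stays so after conditioning on lower bounds for some coordinates. Let $\xi$ be a finite vector of values of the discrete ensemble. By the FKG inequality, the law of the ensemble given $\mathbf a\le\xi<\mathbf b$ is stochastically dominated by its law given $\xi\ge\mathbf a$. By Lemma~\ref{l.approx}(1), the same holds for $\cH$, whose one-point laws have no atoms.

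Now let $\xi^{(r)}$ list the values of $\cH_{\le w}$ at the first $r$ points of a dense sequence in $I'$. Let $[\mathbf a^{(r)},\mathbf b^{(r)})$ be the dyadic cube of side $2^{-r}$ containing the corresponding values of $\mathbf f$. Then
\[
\P\bigl(\sB\mid\mathbf a^{(r)}\le\xi^{(r)}<\mathbf b^{(r)}\bigr)\le\P\bigl(\sB\mid\xi^{(r)}\ge\mathbf a^{(r)}\bigr).
\]
By martingale convergence, the left side tends to $\P(\sB\mid\cH_{\le w}|_{I'}=\mathbf f)$ for almost every $\mathbf f$. The conditioning events on the right decrease to $\{\cH_{\le w}|_{I'}\ge\mathbf f\}$, which completes the proof.
\end{proof}

\end{document}
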